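# A Short Proof of the Inapproximability of Single-Sink Unsplittable, Priority and Confluent Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shepherd and Vetta proved that maximum single-sink unsplittable and confluent flow are NP-hard to approximate within $O(m^{1/2-\epsilon})$, even when all demands and capacities lie in $[1,1+\Delta]$. Their proof combines a crossing argument in a grid with three separate hardness theorems for two disjoint paths. We give a short proof directly from SAT. It rests on one operation, which adds a new demand to a network. If the formula is satisfiable, the new demand can be routed alongside the old ones. If not, routing it shuts out all of them. The theorem follows by induction, with one network serving both problems, directed or undirected. The same operation gives their planar and priority versions, their $m^{1-\epsilon}$ bound for large demands, and their $\log^{1-\epsilon}n$ bound under the no-bottleneck assumption.

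## 1 Introduction

A single-sink instance has a graph with $n$ nodes and $m$ edges, a sink $t$, and demands of sizes $d_i$ at sources $s_i$. A solution selects some demands and gives each a simple path to $t$. We consider three sets of rules.

- **Unsplittable flow.** The total demand on each edge is at most its capacity.
- **Confluent flow.** The total demand through each node other than $t$ is at most its capacity, and paths that meet coincide from then on.
- **Priority flow.** Demands have unit size, paths are edge-disjoint, and a demand may use only edges whose priority is at least its own.

The objective is the number of selected demands (*cardinality*) or their total size (*throughput*). The *no-bottleneck assumption* says that the largest demand $d_{\max}$ is at most the smallest capacity $u_{\min}$.

### 1.1 Previous Work

Under the no-bottleneck assumption, unsplittable throughput has a constant-factor approximation [4]. Without it, Azar and Regev [1] proved $m^{1-\epsilon}$ hardness for cardinality in directed graphs, using exponentially large demands.

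Shepherd and Vetta [12] obtained polynomial hardness with nearly equal demands, and in undirected graphs. They put capacities on the half-grid of Guruswami et al. [9], show that any two feasible paths cross, and place an instance of a two-disjoint-paths problem at each crossing. The hardness of that problem comes from [6] for directed graphs, from [9] for undirected node capacities, and from [11] for undirected edge capacities. Later work on dynamic flows [8] follows the same plan. We know of no simpler proof.

### 1.2 Our Results

We reprove the main theorem of [12]. Theorem numbers from [12] refer to its arXiv version.

**Theorem 1.1** ([12, Theorem 1.3]). *Fix $\epsilon>0$ and a rational $\Delta>0$. Unless P = NP, single-sink unsplittable and confluent flow have no polynomial-time $O(m^{1/2-\epsilon})$-approximation, for either objective. This holds in undirected and in directed graphs, with all demands and capacities in $[1,1+\Delta]$ and $d_{\max}/d_{\min}=1+\Delta$. For unsplittable flow it also holds in planar graphs.*

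The proof needs no theorem on disjoint paths and no crossing argument, and its analysis is done once for all four variants. Its only outside ingredient is the NP-hardness of SAT, or of a standard planar form of SAT for the last sentence. Three more results of [12] then take a few lines each.

**Corollary 1.2** ([12, Corollary 1.4]). *Single-sink priority flow is NP-hard to approximate within $m^{1/2-\epsilon}$ in planar graphs, directed or undirected.*

**Theorem 1.3** ([12, Theorem 1.7]). *Under the no-bottleneck assumption, single-sink confluent flow is NP-hard to approximate within $O(\log^{1-\epsilon}n)$, for either objective, in directed or undirected graphs.*

**Theorem 1.4** ([12, Theorem 1.2]). *With unrestricted demands, cardinality single-sink unsplittable and confluent flow are NP-hard to approximate within $O(m^{1-\epsilon})$ in undirected graphs. For unsplittable flow the graphs may be planar.*

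Several ideas are borrowed. Unrolled, our main induction has the layout of the half-grid of [9, 12], with the increasing demands of [12]. The doubling demands of Section 5 are from [1], and tree-shaped hard instances for confluent flow appear in [3]. Section 2 is the classical reduction to forbidden pairs [7]. Letting one path's choices block other paths goes back at least to [5]. Forbidden pairs have been used before to prove hardness for reroutable flows [10], and for two disjoint paths when one is barred from some nodes or links [13]. Our contribution is the operation of Section 3.1 and the short analysis it allows.

### 1.3 Overview of Paper

Section 2 encodes a formula by forbidden pairs. Section 3 proves Theorem 1.1 and Corollary 1.2. Sections 4 and 5 prove Theorems 1.3 and 1.4.

## 2 The Forbidden Pairs Problem

Let $\varphi$ be a CNF formula with clauses $C_1,\dots,C_r$. Build an undirected graph $Q$ as follows. Take nodes $a=z_0,z_1,\dots,z_r=b$. For each occurrence of a literal in $C_k$, add a new path from $z_{k-1}$ to $z_k$. Whenever two occurrences are negations of each other, *mark* one edge on each of their paths, and call these two edges a *forbidden pair*. Make the paths long enough that

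$(*)$ no two marked edges share an end, and their ends are nodes of degree two other than $a$ and $b$.

An $a$–$b$ path is *safe* if it contains at most one edge of each forbidden pair.

**Lemma 2.1.** *$Q$ has a safe path if and only if $\varphi$ is satisfiable.*

**Proof.** An $a$–$b$ path amounts to a choice of one literal from each clause. It is safe exactly when no two chosen literals are negations of each other. ∎

## 3 Polynomial Hardness with Small Demands

The proof has two steps.

1. We show how to add a demand that can coexist with the earlier ones only when $\varphi$ is satisfiable.
2. We do this $N$ times, obtaining a gap of $N$ on about $N^2$ copies of $Q$.

We work with undirected, edge-capacitated networks, and pass to the other models in Section 3.3. A *routing* is an unsplittable flow. It is *confluent* if paths that meet coincide from then on. The edges at the sink are called *outlets*.

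### 3.1 Adding One Demand

Let $W$ be a network, and let $\beta$ exceed the capacity of each of its outlets. The network $W+\beta$ is built in three steps.

- **Locks.** For each outlet $ut$, of capacity $\alpha$ say, take a new copy of $Q$ and replace $ut$ by the edges $ua$ and $bt$. These two edges and the unmarked edges of the copy get capacity $\alpha$. We call the copy a *lock*.
- **Rings.** For each forbidden pair $\{xy,x'y'\}$ in each lock, add two nodes $v,w$, called *gates*, and the edges $vx,vx',yw,y'w$. This creates a six-cycle, the *ring*, whose *halves* are $vxyw$ and $vx'y'w$.
- **Links.** List all the rings in any order, with gates $v_i,w_i$ for $1\le i\le\ell$. Add a node $s$ and the *links* $sv_1,\ w_1v_2,\ \dots,\ w_\ell t$. If there are no rings, the only link is $st$.

The rings and links form the *chain*. Give every chain edge capacity $\beta$, and put a new demand of size $\beta$ at $s$.

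```
         x1 --- y1             x2 --- y2
        /         \           /         \
s --- v1           w1 ----- v2           w2 --- ... --- t
        \         /           \         /
         x1' -- y1'            x2' -- y2'
```
*Figure 1: The chain. Its only edges inside the locks are the marked ones.*

Away from $t$, the only other edges touching the chain are unmarked lock edges. So a path from $s$ that carries more than any outlet of $W$ can hold must stay in the chain.

**Lemma 3.1.** *Let $P$ be an $s$–$t$ path in the chain. If $\varphi$ is unsatisfiable, then every path to $t$ from a node of $W-t$ shares an edge with $P$.*

**Proof.** The path $P$ contains every link and one half of every ring. Suppose that a path $R$ from $W-t$ to $t$ shares no edge with it. Each gate has three edges and $P$ uses two, so $R$ visits no gate. Once the gates are deleted, a lock is attached to the rest of the network only by $ua$ and $bt$. Hence $R$ traverses some lock from $a$ to $b$. Since $P$ contains an edge of every forbidden pair, this part of $R$ is safe, contradicting Lemma 2.1. ∎

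**Lemma 3.2.**

1. *If $\varphi$ is satisfiable, every routing in $W$ extends to a routing in $W+\beta$ that also carries the new demand.*
2. *If $\varphi$ is unsatisfiable, a routing in $W+\beta$ that carries the new demand carries no other.*
3. *A routing of old demands in $W+\beta$ yields a routing of the same demands in $W$.*

*Parts 1 and 3 preserve confluence.*

**Proof.** (1) Fix a safe path, and send the flow of each old outlet along it through that outlet's lock. Send the new demand along the chain, taking in each ring a half whose marked edge is off the safe path. By $(*)$, the new path meets the old ones only at $t$.

(2) The new demand must stay in the chain, so it saturates every edge it uses. Apply Lemma 3.1.

(3) Stop each path at its first edge of the form $ua$, and read that edge as the outlet $ut$. ∎

### 3.2 The Network $W_N$

For $N\ge2$, put $d_j=1+\Delta\frac{j-1}{N-1}$. Let $W_0$ be the single node $t$, and let
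$$W_j=W_{j-1}+d_j\qquad(1\le j\le N).$$
This is well defined, because $W_{j-1}$ has $j-1$ outlets, of capacities $d_1,\dots,d_{j-1}$.

**Lemma 3.3.** *If $\varphi$ is satisfiable, $W_N$ has a confluent routing of all $N$ demands. Otherwise no routing in $W_N$ carries two demands.*

**Proof.** Use induction on $j$. The first statement follows from Lemma 3.2(1). For the second, a routing in $W_j$ that carries the newest demand carries nothing else, by Lemma 3.2(2). Any other routing yields one in $W_{j-1}$, by Lemma 3.2(3). ∎

Let $p\ge|\varphi|$ be a bound, polynomial in $|\varphi|$, on the number of edges in one lock together with its rings and links. Then $W_N$ has $O(pN^2)$ edges.

### 3.3 $\sqrt m$-Hardness

Two standard conversions give the other models. Each multiplies the number of edges by at most five.

*Confluent flow.* Subdivide each edge by a node of that edge's capacity. Give each original node other than $t$ the largest capacity among its edges. In a confluent routing the whole load of such a node leaves on one edge, so the confluent flows of the new instance are exactly the confluent routings of the old one. For a directed instance, further replace each edge by two opposite arcs.

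*Directed unsplittable flow.* Replace each edge $uv$ by two new nodes $g,h$ and arcs $ug,vg,gh,hu,hv$ of the same capacity. Traffic in both directions shares the arc $gh$, so the same sets of demands are routable. Planarity is preserved.

**Proof of Theorem 1.1, except for planarity.** We may assume $\epsilon<1/2$. Take $N=p^{\lceil1/\epsilon\rceil}$, so that $W_N$ can be built in polynomial time. By Lemma 3.3, in every model and for both objectives, the optimum is at least $N$ if $\varphi$ is satisfiable, and at most $1+\Delta$ otherwise. Moreover,
$$m^{1/2-\epsilon}=O\big(p^{1/2}N^{1-2\epsilon}\big)=O(N/p).$$
So for all large $\varphi$, an $O(m^{1/2-\epsilon})$-approximation returns a value above $1+\Delta$ exactly when $\varphi$ is satisfiable. ∎

### 3.4 Planar Graphs and Priority Flows

We used nothing about $Q$ beyond $(*)$, Lemma 2.1 and its polynomial size. To get planar networks we choose $Q$ differently, starting from the following form of planar 3-SAT.

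**Theorem 3.4** (de Berg and Khosravi [2]). *SAT remains NP-hard when each clause has at most three literals, all positive or all negative, and the formula comes with a crossing-free drawing of the following kind. The variables are disjoint segments of the horizontal axis. Each clause is a horizontal bar joined to its variables by vertical legs. Positive clauses lie above the axis and negative clauses below.*

By doubling legs, we may assume that every clause has exactly three.

**The graph $Q$.** Draw a thin cycle around each variable. Join the cycles in a row by edges, from $a$ on the far left to $b$ on the far right. Passing below a variable sets it true, and passing above sets it false. Stretch the cycles along the legs into thin *fingers*. An $a$–$b$ path then runs through a finger exactly when the corresponding literal is false.

At each clause, bend the two outer fingers along the bar towards the middle one. Split each flank of the middle finger briefly into two alternatives. This puts six vertical strands side by side, as in Figure 2. Mark an edge on each, subdividing so that $(*)$ holds, and forbid the pairs $\{e_1,e_2\}$, $\{e_3,e_4\}$ and $\{e_5,e_6\}$.

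```
------+       +-----------+       +------
      |     +-+-+       +-+-+     |
      e1....e2  e3......e4  e5....e6
      |     +-+-+       +-+-+     |
------+       |           |       +------
 left         middle finger         right
```
*Figure 2: A clause. Dots join forbidden pairs.*

A safe path through all three fingers would contain $e_1$, hence $e_3$, hence $e_5$, and also $e_6$. That is impossible. Conversely, a path that skips the left finger can use $e_2,e_4$, and one that skips the right finger can use $e_3,e_5$. One that skips the middle finger uses none of $e_2,\dots,e_5$. So Lemma 2.1 holds for this $Q$.

**Drawing the chain.** Take the marked edges short, so that each pair forms the vertical sides of an empty rectangle and different rectangles occupy disjoint ranges of heights. Draw each ring as the boundary of its rectangle, with $v$ on the top side and $w$ on the bottom side. List the rings of a lock from top to bottom, and draw the links between them as straight segments in general position. The chain thus enters the picture at the top and leaves at the bottom. Its only crossings are between links and unmarked edges, and there are polynomially many.

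Now suppose $W$ is drawn in the plane. Put one such picture on each outlet, close to $t$, and list the locks in their cyclic order around $t$. The chain can start at $s$, circle $t$ once through the pictures, and enter $t$, with no further crossings. Finally, turn each crossing into a node of degree four, keeping the capacities. The resulting network $W+\beta$ is planar.

**Proof of Theorem 1.1 for planar graphs.** At a crossing node, the two edges outside the chain are pieces of an unmarked edge, so the new demand still cannot leave the chain. In Lemma 3.1, $P$ uses both link edges at each such node, so $R$ can only go straight across. Thus Lemmas 3.1–3.3 remain true, apart from their claims about confluence. Enlarge $p$ to count the crossings, and conclude as in Section 3.3. ∎

**Proof of Corollary 1.2.** Take the planar instances, directed or undirected, with $\Delta=1/2$. No edge can hold two demands. A routing is therefore a family of edge-disjoint paths in which each demand uses only edges of capacity at least its size. Read sizes and capacities as priorities. ∎

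## 4 Logarithmic Hardness under the No-Bottleneck Assumption

Here we use the graph $Q$ of Section 2 and let the recursion branch.

**Proof of Theorem 1.3.** Fix $k\ge2$. Let $U_0$ be one edge of capacity $1$ with one unit demand. To form $U_j$, identify the sinks of $k$ copies of $U_{j-1}$, apply the operation with $\beta=k^j$, and split the new demand into $k^j$ unit demands at $s$. All capacities are at least $1$, so the no-bottleneck assumption holds, and the two objectives agree. Let $f_j$ be the largest number of demands in a confluent routing of $U_j$.

If $\varphi$ is satisfiable, Lemma 3.2(1) gives $f_j\ge kf_{j-1}+k^j$. Hence $f_k\ge(k+1)k^k$.

Suppose $\varphi$ is unsatisfiable. In a confluent routing, the demands routed from $s$ all follow one path $P$. If there are more than $k^{j-1}$ of them, then $P$ stays in the chain. By Lemma 3.1 every other path merges with $P$, so all the flow uses the last link, of capacity $k^j$. Otherwise, Lemma 3.2(3) bounds the old demands by $kf_{j-1}$. Therefore
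$$f_j\le\max\{k^j,\ kf_{j-1}+k^{j-1}\}.$$
By induction $f_j\le(1+j/k)k^j$, so $f_k\le2k^k$. The gap is at least $(k+1)/2$.

The network $U_j$ has at most $2k^j$ outlets, so $U_k$ has $O(pk^{k+1})$ edges. Choose the largest $k$ with $k^k\le p$. Then $U_k$ has polynomial size and $k=\Omega(\log n/\log\log n)$, which outgrows $\log^{1-\epsilon}n$. The conversion of Section 3.3 gives node-capacitated instances, directed or undirected. ∎

## 5 Stronger Lower Bounds with Large Demands

With large demands we can merge the outlets after every step, so that each step needs only one lock.

**Proof of Theorem 1.4.** Let $V_1$ be one edge of capacity $1$ with one unit demand. To form $V_j$, take $V_{j-1}+2^{j-1}$ and join its sink to a new sink by an edge of capacity $2^j-1$. This edge is the only outlet of $V_j$, and its capacity is less than the next demand, $2^j$. It can hold all the present demands, so adding it does not affect routability, confluence or planarity.

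The proof of Lemma 3.3 therefore applies to $V_N$, which has $O(pN)$ edges and capacities of at most $N$ bits. For $\epsilon<1$ and $N=p^{\lceil2/\epsilon\rceil}$, we have $m^{1-\epsilon}=O(N/p)$, while the cardinality gap is $N$. Sections 3.3 and 3.4 supply the confluent and planar versions. ∎

## 6 Conclusion

All four lower bounds come from Lemma 3.1, and differ only in how the operation is iterated. We have not revisited the algorithms of [12], its bound in terms of $d_{\max}/u_{\min}$, or its congestion result. Section 4 gives a gap of order $\log n/\log\log n$. This suffices for Theorem 1.3 as stated in [12], although the construction there aims at a gap of order $\log n$. It would be interesting to reach that order with an equally short argument.
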